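\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=32mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{open}{Open Problem}

\newcommand{\obs}{\textup{\textsf{obs}}}
\newcommand{\cobs}{\textup{\textsf{cobs}}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\textbf{Obstacle Numbers of Graphs with Bounded Degree}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{obstacle number} of a graph $G$ is the least number of polygons among which the vertices of $G$ can be placed so that two vertices see each other exactly when they are adjacent. We prove that the obstacle number is not bounded by any function of the maximum degree, and we determine how fast it grows. For every sufficiently large constant $\Delta$, the largest obstacle number of an $n$-vertex graph with maximum degree $\Delta$ is $\Theta(\sqrt n)$. Published results placed it only between a constant and $\Oh(n)$. The lower bound holds for almost every $\Delta$-regular graph, and the upper bound uses only convex obstacles. We also prove that sparsity alone gives no such upper bound: there are $d$-degenerate bipartite graphs with obstacle number at least $n^{1-\Oh(1/d)}$.
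\end{abstract}

\section{Introduction}

Our subject is the representation of sparse graphs\footnote{Graphs are finite, simple and undirected, and $n$ denotes the number of vertices. A \emph{non-edge} is a pair of distinct non-adjacent vertices. When graphs are counted, the vertex set is $\{1,\dots,n\}$.} by visibility in the plane. An \emph{obstacle representation} of a graph $G$ consists of pairwise disjoint closed simple polygons, called \emph{obstacles}, and a placement of the vertices at distinct points outside them, such that two vertices are adjacent if and only if the segment between them meets no obstacle\footnote{A polygon includes its interior, and its vertices are called \emph{corners}. We identify a vertex of $G$ with its point, and a pair of vertices with the segment joining them.}. Alpert, Koch and Laison~\cite{AKL} defined the \emph{obstacle number} $\obs(G)$ as the least number of obstacles in such a representation. Requiring the obstacles to be convex gives the \emph{convex obstacle number} $\cobs(G)$, which is at least $\obs(G)$.

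There is an easy upper bound for graphs with maximum degree $\Delta\geq1$. Take a straight-line drawing with the vertices in general position. Every non-edge enters a face incident with one of its endpoints, and one obstacle per face is enough. Hence $\obs(G)\leq\Delta n$. Balko, Cibulka and Valtr~\cite{BCV} proved a bound in terms of the chromatic number that improves this to $\Oh(n\log(\Delta+1))$, which is still linear in $n$.

Is any dependence on $n$ needed? That is, do graphs of bounded degree have bounded obstacle number? The corresponding question has been answered in the negative for the slope-number~\cite{BMW,PP,DSW}, the geometric thickness~\cite{BMW} and the distance-number~\cite{CDMW}. For the obstacle number it has, to our knowledge, remained open. Balko et al.~\cite{Balko} proved that at most $2^{\Oh(hn\log n)}$ graphs have obstacle number at most $h$. Since there are only $2^{\Oh(\Delta n\log n)}$ graphs with maximum degree $\Delta$, this yields a lower bound of $\Omega(\Delta)$, which does not grow with $n$. Their sharper count for convex obstacles yields $\Omega(\Delta\log n)$ for the convex obstacle number when $\Delta$ is a large constant.

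Our main result (Section~\ref{sec:degree}) answers the question in the negative. For every sufficiently large constant $\Delta$, almost every $\Delta$-regular graph $G$ satisfies
\[
\obs(G)\;\geq\;c\sqrt{\Delta n},
\]
where $c>0$ is an absolute constant. We then show (Section~\ref{sec:upper}) that every graph $G$ with maximum degree $\Delta\geq1$ satisfies
\[
\cobs(G)\;\in\;\Oh(\Delta^3\sqrt n).
\]
So for each large $\Delta$, the worst case of both parameters is $\Theta(\sqrt n)$. Our last result (Section~\ref{sec:degenerate}) is that the exponent $\frac12$ cannot be kept when bounded degree is relaxed to bounded degeneracy\footnote{A graph is \emph{$d$-degenerate} if each of its non-empty subgraphs has a vertex of degree at most $d$. Such a graph has at most $dn$ edges.}. For $d$-degenerate graphs the exponent tends to $1$ as $d$ grows.

The plan of the proofs comes from the work of Dujmovi\'c, Suderman and Wood~\cite{DSW} on slopes. Following Bar\'at, Matou\v sek and Wood~\cite{BMW}, they count drawings in two stages. A sign pattern of polynomials determines a short list of pairs of vertices, and the edges are then chosen from that list. The total is compared with the number of regular graphs. For obstacles the difficulty is to produce the list, since describing the corners of the obstacles costs far too much. We overcome it in two steps. First, $\Oh(n\log n)$ bits, however many obstacles there are, allow us to treat each obstacle as if it were convex (Section~\ref{sec:describe}). Second, the lines of the plane fall into $\Oh(h^2)$ classes with respect to $h$ obstacles, and four edges from each class confine the others to a list of $\Oh(\Delta hn)$ pairs. Our upper bound adapts another idea from~\cite{DSW}, that of drawing a small host graph and expanding each of its nodes into a tiny cluster.

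\subsection{Related Research}

Alpert et al.~\cite{AKL} proved that the obstacle number is unbounded, and Pach and Sar\i\"oz~\cite{PS} proved this for bipartite graphs. The lower bound for $n$-vertex graphs was raised to $\Omega(n/\log^2n)$ by Mukkamala, Pach and Sar\i\"oz~\cite{MPS}, to $\Omega(n/\log n)$ by Mukkamala, Pach and P\'alv\"olgyi~\cite{MPP}, to $\Omega(n/(\log\log n)^2)$ by Dujmovi\'c and Morin~\cite{DM}, and to $\Omega(n/\log\log n)$ by Balko et al.~\cite{Balko}. These four bounds are all obtained from graphs with quadratically many edges. In the other direction, every graph has convex obstacle number $\Oh(n\log n)$~\cite{BCV}.

Work on sparse graphs has concentrated on classes that need very few obstacles. One obstacle suffices for outerplanar graphs~\cite{AKL}, and more generally for partial $2$-trees~\cite{Firman}, while some planar graphs need two~\cite{Berman}.

Three of our tools have close relatives in the literature. The signatures of Section~\ref{sec:describe} are a variant of the super-order types of Dujmovi\'c and Morin~\cite{DM}. The classification of lines in Section~\ref{sec:degree} is the standard one underlying the visibility complex of Pocchiola and Vegter~\cite{PV}. Perturbing equally spaced points so that many concurrent segments come to bound a single face, as we do in Section~\ref{sec:upper}, is an idea of Balko, Cibulka and Valtr~\cite{BCV}.

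\section{Describing a Representation}\label{sec:describe}

This section contains the part of the argument common to both lower bounds. Constants hidden by the $\Oh$-notation are absolute unless we say otherwise.

\subsection{Signatures and Cores}

Given an obstacle representation, enlarge the obstacles slightly, so that every non-edge meets the interior of an obstacle and the edges still meet none. Small perturbations now leave the graph unchanged. We may therefore assume that the vertices and corners have distinct $x$-coordinates and that no three of them are collinear.

Let $\ell$ be a vertical line that contains no vertex, no corner, and no point common to two pairs of vertices. Translate so that $\ell$ is the $y$-axis. Let $A$ and $B$ be the sets of vertices to the left and to the right of $\ell$. A \emph{cross pair} has one vertex in each of $A$ and $B$. When a cross pair is written $uw$, we always mean that $u\in A$ and $w\in B$. A cross pair $e$ meets $\ell$ at its \emph{crossing point} $p(e)$, and these points are distinct. A \emph{cross edge} is a cross pair that is an edge. For each vertex $v$ incident with a cross edge, let $I_v$ be the smallest closed interval of $\ell$ that contains the crossing points of all cross edges at $v$.

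Choose at most $100$ points of $\ell$, called \emph{marks}, none of which is a crossing point. They cut $\ell$ into at most $101$ \emph{zones}. A cross pair $uw$ is \emph{close} if some zone contains both an end of $I_u$ and an end of $I_w$. The \emph{core} is the set of cross edges that are not close. A representation together with a choice of $\ell$ and of the marks is a \emph{marked representation}.

The marks will always be chosen as follows. Let $X$ be a set of at least $400$ vertices. There are at most $2|X|$ incidences between a vertex $v\in X$ and an end of $I_v$, and at most two occur at any one point. Scan $\ell$ upwards, and place a mark as soon as at least $|X|/50$ incidences have been passed since the previous mark. This uses at most $100$ marks. If $X_j$ is the set of those $v\in X$ for which $I_v$ has an end in the $j$-th zone, then
\begin{equation}\label{eq:zones}
|X_j|\leq\frac{|X|}{50}+2\leq\frac{|X|}{40}
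\qquad\text{and}\qquad
\sum_j|X_j|\leq2|X|.
\end{equation}
We say that such marks are \emph{balanced for $X$}.

Write $(x_v,y_v)$ for the position of $v$, and let
\[
[uwv]:=(x_w-x_u)(y_v-y_u)-(y_w-y_u)(x_v-x_u).
\]
For a cross pair $e=uw$ we abbreviate this to $[ev]$. It is positive exactly when $v$ is above the line of $e$. The \emph{signature} of the representation is the list of signs of the polynomials
\begin{gather}
x_v,\qquad x_u-x_v,\qquad [uwv],\notag\\
(y_ux_w-y_wx_u)(x_{w'}-x_{u'})-(y_{u'}x_{w'}-y_{w'}x_{u'})(x_w-x_u),\label{eq:order}\\
[uwv][u'w'v']-[u'w'v][uwv'],\label{eq:side}
\end{gather}
taken over all choices of vertices. The height of $p(uw)$ is $(y_ux_w-y_wx_u)/(x_w-x_u)$. So the signature determines $A$ and $B$, the left-to-right order of the vertices and, by \eqref{eq:order}, the order of the crossing points on $\ell$.

A list of $M\geq N\geq2$ real polynomials of degree at most $D$ in $N$ variables has at most $(50DM/N)^N$ sign patterns in $\{-,0,+\}^M$; see Warren~\cite{Warren} and \cite[Theorem~6.2.1]{Matousek}. Here $M\in\Oh(n^6)$, $N=2n$ and $D=4$. Hence there are $n^{\Oh(n)}$ signatures.

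\subsection{Spanned Obstacles}

A cross pair $uw$ \emph{spans} a set if the set lies in the open strip $x_u<x<x_w$. A pair meets an obstacle that it spans if and only if its line does, and this depends only on the convex hull of the obstacle. The next lemma allows us to ignore all other obstacles. Its bound does not depend on the number of obstacles or on their shapes.

\begin{lemma}\label{lem:filter}
For every marked representation of an $n$-vertex graph, there is a set $F$ of cross pairs such that:
\begin{enumerate}[\upshape(a)]
\item the edges in $F$ are exactly the edges of the core;
\item every non-edge in $F$ meets an obstacle that it spans;
\item $F$ is determined by the signature and $\Oh(n)$ integers between $0$ and $n^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{left piece} is a connected component of the intersection of an obstacle with the half-plane $x\leq0$. \emph{Right pieces} are defined in the same way using $x\geq0$. There are finitely many pieces, they are compact, and two distinct pieces can meet only on $\ell$.

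When $I_v$ is defined, let $T_v$ be the possibly degenerate triangle with apex $v$ and base $I_v$. For $u\in A$, the boundary of $T_u$ relative to the half-plane $x\leq0$ is contained in edges of the graph, so it meets no obstacle. The same holds on the right. Therefore:
\begin{itemize}
\item[($*$)] A left piece that meets $T_u$, where $u\in A$, is contained in $T_u\setminus\{u\}$. A right piece that meets $T_w$, where $w\in B$, is contained in $T_w\setminus\{w\}$.
\end{itemize}

Let $K$ be a closed interval of $\ell$. Let $L(K)$ be the union of the left pieces that meet $K$, and let $R(K)$ be the union of the right pieces that meet $K$. Let $Z^+(K)$ be the union of the components of $L(K)\cup R(K)$ that contain a point of $\ell$ above $K$. Define $Z^-(K)$ in the same way with ``below'' in place of ``above''. Throughout this proof these two words are meant strictly.

Let $\KK_v$ be the set of closed intervals of $\ell$ each of whose ends is a mark or an end of $I_v$. Thus $|\KK_v|\leq102^2$. Define $F$ to be the set of cross pairs $uw$ such that $I_u$ and $I_w$ are defined, $p(uw)\in I_u\cap I_w$, the pair is not close, and the following tests are passed for every $K\in\KK_u\cup\KK_w$.
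\begin{enumerate}[(T1)]
\item If $K\subseteq I_u$ and $K$ is above (below) $p(uw)$, then $L(K)$ is above (below) the line $uw$.
\item If $K\subseteq I_w$ and $K$ is above (below) $p(uw)$, then $R(K)$ is above (below) the line $uw$.
\item If $p(uw)\in K\subseteq I_u\cap I_w$, then $Z^+(K)$ is above the line $uw$ and $Z^-(K)$ is below it.
\end{enumerate}
By ($*$), whenever the hypothesis of a test holds, $uw$ spans the sets named in its conclusion.

To prove (a), it suffices to show that every cross edge $uw$ passes the tests. Consider a component of a set being tested. It is connected, spanned by $uw$, and disjoint from the segment $uw$. So it lies entirely on one side of the line $uw$. By definition it contains a point of $\ell$ on the required side, and so the test is passed.

To prove (b), let $uw\in F$ be a non-edge. Cut the interval $I_u\cup I_w$ at the marks and at the ends of $I_u$ and $I_w$, and call the resulting closed intervals \emph{tiles}. Each of $I_u$ and $I_w$ is a union of tiles. Since $uw$ is not close, no tile runs from an end of $I_u$ to an end of $I_w$. Hence every tile belongs to $\KK_u\cup\KK_w$. The ends of tiles are marks or crossing points of edges, so $p(uw)$ lies in exactly one tile $K_0$, and $K_0\subseteq I_u\cap I_w$.

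The segment $uw$ meets some obstacle $O$. By symmetry, assume that it does so at a point with $x\leq0$. This point lies in $T_u$ and in a left piece $Q$ of $O$. By ($*$), we have $Q\subseteq T_u\setminus\{u\}$. If $Q$ misses $\ell$, then $Q=O$, and $uw$ spans $O$. Otherwise $Q$ meets a tile $K\subseteq I_u$. Since $Q$ meets the line $uw$, test (T1) forces $K=K_0$.

Let $Y$ be the component of $L(K_0)\cup R(K_0)$ that contains $Q$. Since $Y$ meets the line $uw$, test (T3) gives $Y\cap\ell\subseteq K_0$. Any piece that meets $Y$ and is not contained in $Y$ would have to meet $Y$ on $\ell$. It would then meet $K_0$, and so be contained in $Y$ after all. As $O$ is a connected union of finitely many pieces, it follows that $Y=O$. Thus $uw$ spans $O$, by ($*$).

To prove (c), first record the positions of the marks and of the ends of every $I_v$ in the order of the crossing points. With the signature, this determines everything in the definition of $F$ except the conclusions of the tests. Now fix a vertex $v$, an interval $K\in\KK_v$, and one of the four sets $S\in\{L(K),R(K),Z^+(K),Z^-(K)\}$. If $S$ is tested for some pair at $v$, then $S$ lies in the open half-plane that contains $\ell$ and is bounded by the vertical line through $v$. Within that half-plane, the line of a cross pair $vv'$ rises as $p(vv')$ rises. So the cross pairs at $v$ whose lines pass above $S$ form a final segment in the order of crossing points, and those whose lines pass below $S$ form an initial segment. Record the sizes of these two segments. This takes $\Oh(1)$ integers per vertex, and it determines the outcome of every test.
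\end{proof}

\section{Graphs of Bounded Degree}\label{sec:degree}

We now prove the main lower bound. ``Almost every'' means that the proportion of exceptions tends to $0$ as $n\to\infty$ with $\Delta$ fixed and $\Delta n$ even.

\begin{theorem}\label{thm:lower}
There are constants $c>0$ and $\Delta_0$ such that for every $\Delta\geq\Delta_0$, almost every $\Delta$-regular $n$-vertex graph $G$ satisfies
\[
\obs(G)\;\geq\;c\sqrt{\Delta n}.
\]
\end{theorem}

\subsection{Classes of Lines}

Fix a marked representation with $h$ obstacles, where $1\leq h\leq n$. Identify the line $y=ax+b$ with the point $(a,b)$ of a \emph{dual plane}. Convex combinations of lines are taken in that plane. For an obstacle $O$, let
\[
f_O(a):=\max_{(x,y)\in O}(y-ax)
\qquad\text{and}\qquad
g_O(a):=\min_{(x,y)\in O}(y-ax).
\]
These functions are piecewise linear, $f_O$ is convex, $g_O$ is concave, and $g_O<f_O$. Since $O$ is connected, the line $(a,b)$ meets $O$ if and only if $g_O(a)\leq b\leq f_O(a)$.

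Call the graphs of these $2h$ functions \emph{curves}, and call the components of their complement \emph{cells}. Every line lying on a curve contains a corner, so the line through any two vertices lies in a cell. All lines of a cell $\tau$ meet the same set of obstacles, which we denote by $M(\tau)$.

\begin{lemma}\label{lem:cells}
The cells have the following properties.
\begin{enumerate}[\upshape(a)]
\item There are at most $4h^2+1$ cells.
\item For each vertex $v$, at most $4h+1$ cells contain a line through $v$.
\item A line in the convex hull of a cell $\tau$ meets no obstacle outside $M(\tau)$.
\item The cells can be numbered so that the list of the sets $M(\tau)$ is determined by $\Oh(h^2)$ integers between $0$ and $5n^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that any two curves have at most two common points. Let $O$ and $O'$ be distinct obstacles. A point common to a curve of $O$ and a curve of $O'$ is a line through a corner of each, so there are finitely many such points. The function $f_O-g_{O'}$ is convex and has finitely many zeros, so it has at most two.

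Now consider $f_O-f_{O'}$. At a zero, the corresponding line contains exactly one corner of $O$ and one of $O'$, and these corners have different $x$-coordinates. So the sign changes there. Three zeros would give $a_1<a_2<a_3<a_4$ at which the signs alternate. Let $q_i$ maximise $y-a_ix$ over $O\cup O'$. Then $q_1,q_2,q_3,q_4$ belong alternately to the two obstacles, and they appear from right to left on the upper boundary of the convex hull of $O\cup O'$. A path from $q_1$ to $q_3$ in one obstacle must therefore meet a path from $q_2$ to $q_4$ in the other. This is impossible, as the obstacles are disjoint. The case of $g_O-g_{O'}$ is symmetric, and the claim is proved.

Insert the curves one at a time. The $j$-th is cut into at most $2j-1$ arcs by its predecessors, so it adds at most $2j-1$ cells. Summing over $j\leq2h$ gives (a).

The lines through $v$ form the straight line $b=y_v-ax_v$ in the dual plane. It meets each curve in finitely many points, since $v$ is not a corner. By convexity it meets each curve at most twice, which gives (b).

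If $O\notin M(\tau)$, then the connected set $\tau$ lies in $\{b>f_O(a)\}$ or in $\{b<g_O(a)\}$. Both sets are convex, which gives (c).

Any two cells can be joined by a path that avoids the finitely many points common to two curves. So the cells can be numbered, starting with the cell above all the curves, in such a way that each later cell is separated from some earlier one by an arc of a single curve. The first cell has $M(\tau)=\emptyset$, and crossing one curve adds or removes one obstacle. For each later cell, record the number of that earlier cell and the number of that obstacle. This gives (d).
\end{proof}

\subsection{A Short List of Pairs}

\begin{lemma}\label{lem:list}
There is a constant $C\geq1$ with the following property. For all $\Delta\geq1$, $n\geq2$ and $1\leq h\leq n$, there is a family of at most $n^{C(n+h^2)}$ sets, each consisting of at most $10\Delta hn$ pairs of vertices, such that if an $n$-vertex graph with maximum degree at most $\Delta$ has a marked representation with $h$ obstacles, then the core is contained in one of these sets.
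\end{lemma}

\begin{proof}
Fix a marked representation, and let $F$ be given by Lemma~\ref{lem:filter}. We construct a list of pairs, show that it contains the core, and then count the lists that can arise.

Consider a cell $\tau$ that contains the line of some core edge. Among the core edges whose lines are in $\tau$, choose one of least slope, one of greatest slope, the one with the lowest crossing point, and the one with the highest. Their four lines, which need not be distinct, are the \emph{guides} of $\tau$. A vertex $v$ is \emph{active} for $\tau$ if it is neither strictly above all four guides nor strictly below all four. In that case some line of $\tau$ passes through $v$, because $\tau$ is connected. By Lemma~\ref{lem:cells}(b), each vertex is active for at most $4h+1$ cells.

Let $v$ be active for $\tau$. We define a line $\lambda(v,\tau)$ that passes through $v$ and lies in the convex hull of $\tau$. If $v$ is on a guide, take the first such guide. Otherwise let $e$ be the first guide below $v$, let $e'$ be the first guide above $v$, and take the convex combination of $e$ and $e'$ that passes through $v$. In the latter case $[ev]>0>[e'v]$, and a vertex $v'$ is above $\lambda(v,\tau)$ exactly when
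\[
[ev][e'v']-[e'v][ev']>0.
\]
By \eqref{eq:side}, in both cases the signature and the guides determine the position of every vertex relative to $\lambda(v,\tau)$.

A \emph{candidate} for $(v,\tau)$ is a pair $vv'\in F$ that spans no obstacle in $M(\tau)$. Among the candidates with $v'$ on or above $\lambda(v,\tau)$, put on the list the $\Delta$ with the lowest crossing points. Among the other candidates, put on the list the $\Delta$ with the highest crossing points. (If there are fewer than $\Delta$, take them all.) Do this whenever $v$ is active for $\tau$. The list has at most $2\Delta(4h+1)n\leq10\Delta hn$ pairs.

Let $uw$ be a core edge, and let $\tau$ be the cell containing its line. We claim that $u$ or $w$ is active for $\tau$. If both were strictly above all the guides, then $p(uw)$ would be higher than the crossing point of every guide. If $u$ were strictly above all the guides and $w$ strictly below them all, then $uw$ would have smaller slope than every guide. Both conclusions contradict the choice of the guides, and the remaining two cases are symmetric. This proves the claim.

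Write the edge as $vv^*$, where $v$ is active for $\tau$, and put $\lambda:=\lambda(v,\tau)$. The edge belongs to $F$. Its line meets every obstacle in $M(\tau)$, while the edge itself meets none, so it spans none of them. Hence $vv^*$ is a candidate for $(v,\tau)$.

Let $vv'$ be any candidate for $(v,\tau)$ whose crossing point lies in the closed interval between $\lambda\cap\ell$ and $p(vv^*)$. The line $vv'$ is a convex combination of $\lambda$ and the line $vv^*$, so it lies in the convex hull of $\tau$. By Lemma~\ref{lem:cells}(c), it meets only obstacles in $M(\tau)$, and $vv'$ spans none of those. By Lemma~\ref{lem:filter}(b), $vv'$ is an edge. Since $v$ has degree at most $\Delta$, there are at most $\Delta$ such candidates, counting $vv^*$ itself. Thus $vv^*$ is on the list.

Finally, the list is determined by the following data:
\begin{itemize}
\item the signature and $F$, for which there are $n^{\Oh(n)}$ possibilities;
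\item for each obstacle, the number of vertices entirely to its left and the number entirely to its right, which determine the pairs that span it;
\item the sets $M(\tau)$, described as in Lemma~\ref{lem:cells}(d);
\item for each cell, the four edges that give its guides, if it has any.
\end{itemize}
The last three items have $n^{\Oh(h^2)}$ possibilities in total.
\end{proof}

\subsection{Counting Regular Graphs}

We use two known facts about $\Delta$-regular graphs, where $\Delta\geq3$ is fixed and $\Delta n$ is even. First, for large $n$ there are at least
\begin{equation}\label{eq:regular}
\left(\frac{n}{3\Delta}\right)^{\Delta n/2}
\end{equation}
such graphs~\cite{BMW}. Second, by a theorem of Friedman~\cite{Friedman} (see also~\cite{Bordenave}), in almost every one of them all adjacency eigenvalues other than the largest have absolute value at most $2\sqrt{\Delta}$. The expander mixing lemma~\cite[Lemma~2.5]{HLW} then gives, for all vertex sets $S$ and $T$,
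\begin{equation}\label{eq:mixing}
\left|e(S,T)-\frac{\Delta|S||T|}{n}\right|\;\leq\;2\sqrt{\Delta|S||T|}.
\end{equation}
Here $e(S,T)$ is the number of ordered adjacent pairs in $S\times T$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $C$ be the constant of Lemma~\ref{lem:list}, and put
\[
\Delta_0:=\max\{1000,64C\},\qquad c:=\frac1{8\sqrt C},\qquad h:=\lfloor c\sqrt{\Delta n}\rfloor,\qquad m:=\frac{\Delta n}2.
\]
Fix $\Delta\geq\Delta_0$ and let $n$ be large, so that $1\leq h\leq n$. Call a $\Delta$-regular graph \emph{bad} if it satisfies \eqref{eq:mixing} and has obstacle number at most $h$. It suffices to show that the proportion of bad graphs tends to $0$.

Take a representation of a bad graph with exactly $h$ obstacles, adding distant obstacles if necessary. Choose $\ell$ so that $|A|=\lfloor n/2\rfloor$, and choose marks that are balanced for the whole vertex set. By \eqref{eq:mixing}, there are at least $\Delta(n^2-1)/(4n)-n\sqrt\Delta$ cross edges. Every close edge has both ends in one of the sets $X_j$. By \eqref{eq:zones} and \eqref{eq:mixing}, the number of close edges is at most
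\[
\frac12\sum_je(X_j,X_j)\;\leq\;\frac12\sum_j|X_j|\left(\frac{\Delta}{40}+2\sqrt\Delta\right)\;\leq\;\frac{\Delta n}{40}+2n\sqrt\Delta.
\]
Since $\Delta\geq1000$, the size of the core is therefore at least
\[
\left(\frac14-\frac1{40}-\frac3{\sqrt\Delta}-o(1)\right)\Delta n\;\geq\;\frac{\Delta n}8.
\]

Let $t:=\lceil\Delta n/8\rceil$. A bad graph is specified by a set from Lemma~\ref{lem:list}, by $t$ edges from that set, and by its other $m-t$ edges. So the number of bad graphs is at most
\[
n^{C(n+h^2)}\binom{10\Delta hn}{t}\binom{n^2}{m-t}.
\]
Recall that $\Delta$ is fixed and $h\leq\sqrt{\Delta n}$. The inequality $\binom ab\leq(\mathrm{e}a/b)^b$ bounds the two binomial coefficients by $n^{t/2+o(n)}$ and $n^{m-t+o(n)}$. The choice of $\Delta_0$ and $c$ gives $C(n+h^2)\leq\Delta n/32$. Hence the number of bad graphs is at most
\[
n^{m-t/2+\Delta n/32+o(n)}\;\leq\;n^{m-\Delta n/32+o(n)}.
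\]
By \eqref{eq:regular}, there are at least $n^{m-o(n)}$ graphs that are $\Delta$-regular, and the result follows.
\end{proof}

The constant $\Delta_0$ produced by this proof is large, and the argument says nothing about small degrees.

\begin{open}
What is the least $\Delta$ for which graphs of maximum degree $\Delta$ have unbounded obstacle number? In particular, is the obstacle number of cubic graphs bounded?
\end{open}

\section{Representations Based on Colourings}\label{sec:upper}

Here we show that the dependence on $n$ in Theorem~\ref{thm:lower} is optimal. A proper vertex colouring is \emph{harmonious} if at most one edge joins any two colour classes.

\begin{theorem}\label{thm:upper}
If a graph $G$ has a proper colouring with $r$ colours and a harmonious colouring with $k$ colours, then $\cobs(G)\leq3r(r-1)k+r$.
\end{theorem}

The vertices that agree in both colourings will form a tiny cluster. The segments between two clusters form a thin bundle containing at most one edge. One obstacle trims the bundle from above and another trims it from below, so that only the edge survives. Each obstacle serves many bundles at once.

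Let $V(G)=\{1,\dots,n\}$, and let $\varphi\colon V(G)\to\{1,\dots,k\}$ be a harmonious colouring. For $\eps,\delta>0$, define
\[
t(v):=\varphi(v)+\eps\,\varphi(v)^2+\delta^{v}.
\]

\begin{lemma}\label{lem:twolines}
Let $\eps$ be sufficiently small in terms of $k$, and let $\delta$ be sufficiently small in terms of $k$ and $\eps$. Let $U$ and $W$ be disjoint sets of vertices. Place each $u\in U$ at $(0,3t(u))$ and each $w\in W$ at $(3,-3t(w))$. Then there are at most $6k$ disjoint convex polygons, lying in the strips $|x-1|\leq2\eps k$ and $|x-2|\leq2\eps k$, such that every edge between $U$ and $W$ misses all of them, and every non-edge between $U$ and $W$ meets the interior of one of them.
\end{lemma}

\begin{proof}
For $1\leq i,j\leq k$, the \emph{bundle} $(i,j)$ consists of the segments $uw$ with $u\in U$, $w\in W$, $\varphi(u)=i$ and $\varphi(w)=j$. It contains at most one edge. The segment $uw$ has height $(3-x)t(u)-xt(w)$ at abscissa $x$. So as $\delta\to0$, the bundle converges to the line
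\[
\Lambda_{ij}(x):=(3-x)(i+\eps i^2)-x(j+\eps j^2).
\]
Call $2i-j$ the \emph{level} of this bundle and of this line. There are at most $3k$ levels. For $|\xi|\leq2k$ we have
\begin{equation}\label{eq:expand}
\Lambda_{ij}(1+\eps\xi)=2i-j+\eps\bigl(2i^2-j^2-\xi(i+j)\bigr)+\Oh(\eps^2),
\end{equation}
where the hidden constant depends on $k$. Hence, for small $\eps$ and $\delta$, all lines and segments of level $\sigma$ have height strictly between $\sigma-\frac14$ and $\sigma+\frac14$ throughout the strip $|x-1|\leq2\eps k$.

Let $x_{ij}:=1+\frac43\eps(i-j)$, and let $P_{ij}$ be the point of $\Lambda_{ij}$ with abscissa $x_{ij}$. The other bundles of the same level have the form $(i+q,j+2q)$ with $q\neq0$, and \eqref{eq:expand} gives
\[
\Lambda_{i+q,j+2q}(x_{ij})=\Lambda_{ij}(x_{ij})-2\eps q^2+\Oh(\eps^2).
\]
So for small $\eps$, the point $P_{ij}$ is strictly above every other line of its level.

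The heights of two distinct segments $uw$ and $u'w'$ in one bundle differ by
\[
(3-x)(\delta^{u}-\delta^{u'})-x(\delta^{w}-\delta^{w'}).
\]
After cancellation this is a sum of two or four distinct powers of $\delta$. For $\frac12\leq x\leq\frac52$, each coefficient has a fixed sign and has absolute value between $\frac12$ and $\frac52$. For $\delta<\frac1{15}$, the lowest power therefore decides the sign of the sum. Thus the segments of a bundle have the same strict vertical order throughout $\frac12\leq x\leq\frac52$, a range that contains both strips.

For each non-empty bundle $(i,j)$, choose a point $Q_{ij}$ with abscissa $x_{ij}$ as follows. If the bundle contains an edge, put $Q_{ij}$ just above the edge and below all higher segments of the bundle. Otherwise put $Q_{ij}$ just below the whole bundle. For small $\delta$, the point $Q_{ij}$ is so near to $P_{ij}$ that it is strictly above all segments of the other bundles of its level, and its height is within less than $\frac14$ of that level.

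For each level $\sigma$, let $O_\sigma$ be the convex hull of the point $(1,\sigma+\frac12)$ and the points $Q_{ij}$ with $2i-j=\sigma$. The heights of its points lie in $(\sigma-\frac14,\sigma+\frac12]$. So the sets $O_\sigma$ are disjoint, and $O_\sigma$ misses all segments of other levels. A segment of a bundle $(i,j)$ of level $\sigma$ passes below all the points defining $O_\sigma$, except possibly $Q_{ij}$. It therefore meets $O_\sigma$ if and only if it passes above $Q_{ij}$. Hence the sets $O_\sigma$ miss every edge, and they meet every non-edge except those lying below the edge of their own bundle.

The half-turn $(x,y)\mapsto(3-x,-y)$ exchanges the roles of $U$ and $W$, and exchanges above with below. So the same construction gives at most $3k$ convex sets near $x=2$ that miss every edge and meet all the remaining non-edges. Enlarging each set slightly to a convex polygon completes the proof.
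\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $V_1,\dots,V_r$ be the classes of the proper $r$-colouring. Choose points $o_1,\dots,o_r$ on the unit circle so that no trisection point of a chord $o_\alpha o_\beta$ lies on another such chord. The points can be chosen one at a time, as each has only finitely many positions to avoid. Let $d_\alpha$ be the anticlockwise unit tangent vector at $o_\alpha$. Choose $\eps$, then $\delta$, and then $\eta>0$ sufficiently small, and place each $v\in V_\alpha$ at
\[
o_\alpha+\eta\,t(v)\,d_\alpha.
\]

Fix $\alpha<\beta$. Apply a similarity that takes $o_\alpha$ to $(0,0)$ and $o_\beta$ to $(3,0)$. By the symmetry of the circle, the images of $d_\alpha$ and $d_\beta$ have vertical components $\gamma$ and $-\gamma$, for some $\gamma\neq0$. Now multiply all heights by $3/(\gamma\eta)$. As $\eta\to0$, the images of $V_\alpha$ and $V_\beta$ converge to the positions in Lemma~\ref{lem:twolines}. The conclusion of that lemma survives small movements of the vertices. So for small $\eta$, the preimages of its polygons meet every non-edge between $V_\alpha$ and $V_\beta$ in their interiors, and miss every edge between these classes.

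When $\eps$ and $\eta$ are small, these preimages are as near as we wish to the trisection points of $o_\alpha o_\beta$, and every edge is as near as we wish to its own chord. By the choice of the points $o_\alpha$, the polygons for one pair of classes then miss the polygons and the edges of every other pair. So far we have used at most $6k\binom r2$ obstacles.

It remains to block the pairs within each class $V_\alpha$ that has at least two vertices. Take coordinates in which the tangent line at $o_\alpha$ is the $x$-axis and the circle lies above it. Every edge at a vertex of $V_\alpha$ leaves that vertex upwards. Move the vertices of $V_\alpha$ vertically onto the parabola $y=-\theta x^2$. For small $\theta>0$, this preserves everything arranged so far, and each edge at a vertex $v\in V_\alpha$ leaves $v$ above the tangent to the parabola at $v$. Such an edge meets the convex hull of $V_\alpha$ only at $v$.

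The convex hull of the midpoints of all pairs in $V_\alpha$ lies in the convex hull of $V_\alpha$ and contains no vertex. It therefore meets all these pairs and no edge. Enlarge it slightly to a convex polygon. Doing this for each class adds at most $r$ obstacles.
\end{proof}

A graph with maximum degree $\Delta\geq1$ has a proper colouring with $\Delta+1$ colours, and McDiarmid and Luo~\cite{ML} proved that it has a harmonious colouring with $\Oh(\Delta\sqrt n)$ colours. Thus Theorem~\ref{thm:upper} gives:

\begin{corollary}\label{cor:upper}
Every $n$-vertex graph with maximum degree $\Delta\geq1$ has convex obstacle number $\Oh(\Delta^3\sqrt n)$.\qed
\end{corollary}

Deleting a vertex does not increase the obstacle number. So when $\Delta n$ is odd, we may apply Theorem~\ref{thm:lower} with $n-1$ vertices and add an isolated vertex. Together with Corollary~\ref{cor:upper}, this determines the order of growth.

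\begin{corollary}
For every fixed $\Delta\geq\Delta_0$, the largest obstacle number of an $n$-vertex graph with maximum degree $\Delta$ is $\Theta(\sqrt n)$. The same holds for the convex obstacle number.\qed
\end{corollary}

\begin{open}
How does the coefficient of $\sqrt n$ depend on $\Delta$? Our bounds place it between $\Omega(\sqrt\Delta)$ and $\Oh(\Delta^3)$.
\end{open}

\section{Graphs of Bounded Degeneracy}\label{sec:degenerate}

Corollary~\ref{cor:upper} might suggest that $\Oh(\sqrt n)$ obstacles suffice for every graph with $\Oh(n)$ edges. A second application of Lemma~\ref{lem:filter} shows that this is far from true.

\begin{theorem}\label{thm:degenerate}
There is a constant $C'$ such that for every sufficiently large $d$ and all $n>n(d)$, some $d$-degenerate bipartite graph $G$ with $n$ vertices satisfies
\[
\obs(G)\;\geq\;n^{1-C'/d}.
\]
\end{theorem}

\begin{proof}
Split the vertex set into fixed parts $X$ and $Y$, where $s:=|X|$ will be chosen shortly, and put $h:=\lfloor n/s\rfloor$. We first count the possible cores of marked representations with $h$ obstacles of graphs with bipartition $(X,Y)$.

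By Lemma~\ref{lem:filter}, the core consists of those pairs in $F$ that join $X$ to $Y$ and meet no obstacle that they span. As before, the signature and two integers per obstacle determine which pairs span which obstacles. Suppose that an obstacle $O$ is spanned by some cross pair at $v\in X$. Then $O$ misses the vertical line through $v$. Since $O$ is connected, the cross pairs at $v$ whose lines meet $O$ are consecutive in the order of crossing points, and so they are described by two integers. Thus the core is determined by the signature and $\Oh(n+sh)=\Oh(n)$ integers between $0$ and $n^2$. Hence there are at most $n^{C_1n}$ possible cores, for an absolute constant $C_1\geq1$.

Let $d>20C_1$ be large, and put $s:=\lceil n^{20C_1/d}\rceil$, so that $s\in o(n)$. Form $G$ by joining each vertex of $Y$, independently, to a uniformly random $d$-element subset of $X$. Then $G$ is bipartite and $d$-degenerate.

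Consider a set $S\subseteq X$ with $|S|\geq2s/5$. Call a vertex of $Y$ \emph{poor for $S$} if it has fewer than $d/5$ neighbours in $S$. By Hoeffding's inequality for sampling without replacement~\cite{Hoeffding}, each vertex is poor with probability at most $\exp(-2d/25)$, which is at most $10^{-6}$ for large $d$. These events are independent, so the probability that more than $10^{-5}n$ vertices are poor for $S$ is $\exp(-\Omega(n))$. There are only $2^{o(n)}$ sets $S$. So with probability tending to $1$, every such $S$ has at most $10^{-5}n$ poor vertices.

Suppose that this holds and that $G$ has a representation with $h$ obstacles. Choose $\ell$ with at least $\lfloor s/2\rfloor$ vertices of $X$ on each side, and choose marks that are balanced for $X$. Consider the sets
\[
(X\cap A)\setminus(X_i\cup X_j)\qquad\text{and}\qquad(X\cap B)\setminus(X_i\cup X_j),
\]
where $i$ and $j$ range over the zones. There are at most $2\cdot101^2$ of them, and by \eqref{eq:zones} each has at least $\lfloor s/2\rfloor-s/20\geq2s/5$ elements. Hence at least $n-s-0.21n\geq n/2$ vertices $v\in Y$ are poor for none of them. For such a vertex $I_v$ is defined. Let $i$ and $j$ be the zones containing its ends. Every cross edge from $v$ to a vertex outside $X_i\cup X_j$ is in the core, and there are at least $d/5$ such edges. So the core has at least $dn/10$ edges.

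A prescribed set of at least $dn/10$ pairs is contained in $E(G)$ with probability at most $(d/s)^{dn/10}$. So the probability that $E(G)$ contains any possible core of that size is at most
\[
n^{C_1n}(d/s)^{dn/10}\;\leq\;n^{-C_1n}\,d^{\,dn/10},
\]
which tends to $0$. Thus with probability tending to $1$, we have $\obs(G)\geq h+1>n/s\geq n^{1-21C_1/d}$.
\end{proof}

Every $d$-degenerate graph is $(d+1)$-colourable, and so has obstacle number $\Oh(n)$ for fixed $d$~\cite{BCV}. Theorem~\ref{thm:degenerate} shows that no exponent less than $1$ works for all $d$.

\begin{open}
For fixed $d$, does every $d$-degenerate $n$-vertex graph have obstacle number $o(n)$?
\end{open}

\end{document}
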